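# Entropy production and susceptibility at the onset of dynamical phases: exact relations at finite noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Low-noise theory predicts that the entropy production $\mathcal S$ of a non-Hermitian field model diverges like its susceptibility $\chi$ on approaching a dynamical phase. The expansion fails at the transition itself. For the nonreciprocal Cahn-Hilliard model we replace it by exact relations between $\mathcal S$ and $\chi$, valid for any noise intensity $\epsilon$, volume and dimension. They establish the linear law up to and on the oscillatory instability, with a remainder bounded per unit volume. In a finite box they lead to matching upper and lower bounds on $\mathcal S$ at each type of transition into the dynamical phase. Where the oscillatory and exceptional lines meet, the linear law breaks down and $\mathcal S\asymp\chi^{1/2}\asymp\epsilon^{-1/3}$.

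---

Einstein's formula for critical opalescence predicts infinite scattering at the critical point [1]. As Ornstein and Zernike pointed out, the infinity shows that an approximation has been pushed too far [2]. A theory of small fluctuations can announce a transition, but it cannot say what happens there.

The same problem has reappeared far from equilibrium. Suchanek, Kroy and Loos studied the informatic entropy production rate $\mathcal S$ [3] of conserved fields near oscillatory instabilities and critical exceptional points (CEPs) [4–6]. They found that $\lim_{\epsilon\to0}\mathcal S$ diverges like the susceptibility. A related weak-noise analysis appeared in Ref. [7], and a similar connection has since been found in polar mixtures [8]. These analytical results linearize the fluctuations before the transition is approached.

Less is known at finite noise. For well-mixed chemical oscillators, stochastic normal forms give $\mathcal S\sim\epsilon^{-1/2}$ at a Hopf point [9]; recent work on singularities at bifurcations includes Refs. [10,11]. Exact tools include fluctuation-response identities [12], the variance sum rule [13], and Dechant's upper bound by the mean squared nonconservative force [14]. These general results do not single out the transitions.

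In this Letter, we treat the model of Ref. [4] with its full nonlinearity and in any dimension. We use neither a noise expansion nor a one-mode approximation, and we need no knowledge of the pattern that forms. The results are stated and interpreted first, and proved in the Appendices.

*Field theory and phase boundaries.—* Two conserved fields $\phi=(u,v)$ of zero mean live on a $d$-dimensional torus of side $L$ and volume $V$. With $\Lambda=-\nabla^2$ and independent unit white noises $\xi_{A,B}$, the nonreciprocal Cahn-Hilliard model [4,15,16] is

$$
\begin{aligned}
\dot u&=-\Lambda m+\sqrt{2\epsilon\Lambda}\,\xi_A, & m&=F'(u)-c_-v,\\
\dot v&=-\Lambda w+\sqrt{2\epsilon\Lambda}\,\xi_B, & w&=\beta v+c_+u .
\end{aligned}\tag{1}
$$

Here $F=\int(\tfrac\alpha2u^2+\tfrac\gamma2|\nabla u|^2+\tfrac1{12}u^4)$ and $c_\pm=\delta\pm\kappa$, where $\delta$ is the nonreciprocal coupling. We take $\beta,\gamma>0$, $0<\epsilon\le1$ and $\delta>|\kappa|$, a range that contains the dynamical phase.

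As in Ref. [4], $\mathcal S$ needs an ultraviolet cutoff. We project Eq. (1) onto the Fourier modes $0<|\boldsymbol q|\le K$, with $K\ge q_1=2\pi/L$. On these modes, let $n=\mathrm{Tr}\,1$, $\tau=\mathrm{Tr}\Lambda$ and $\tau_2=\mathrm{Tr}\Lambda^2$. All three are $O(V)$. The steady state is unique, and $\langle\cdot\rangle$ denotes its average.

With $\delta_c^2=\beta^2+\kappa^2$, define

$$
\Delta=\delta^2-\delta_c^2,\qquad \lambda_H=\alpha+\beta+\gamma q_1^2,\qquad \lambda_E=-\Delta/\beta,\qquad a=\lambda_H-\lambda_E .\tag{2}
$$

The *static side* of the phase diagram [6,15,17] is the region $\lambda\equiv\max(\lambda_H,\lambda_E)\ge0$. It consists of the mixed phase ($a\ge0$) and the demixed phase ($a<0$). Its boundary has three parts:

- the line of oscillatory instabilities, $\lambda_H=0$, $a>0$, with frequency $q_1^2\sqrt\Delta$;
- the line of CEPs, $\lambda_E=0$, $a<0$;
- the *corner* $\lambda_H=\lambda_E=0$ where they meet, a Takens-Bogdanov point [18,19].

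*Irreversibility at finite noise.—* Write $(f,g)=\int fg$ and $\|f\|^2=(f,f)$, and let $[f,g]=\epsilon^{-1}\langle(f,\Lambda g)\rangle$. The entropy production rate [3,4] is

$$
\mathcal S=[m,m]+[w,w]-\langle\mathrm{Tr}\,\Lambda F''\rangle-\beta\tau\ \ge0 .\tag{3}
$$

We measure fluctuations by

$$
\chi_A=[u,u],\qquad\chi_B=[v,v],\qquad\chi=\chi_A+\chi_B .\tag{4}
$$

In the mixed phase, $\chi$ is the susceptibility of Ref. [4] at finite noise, with each mode weighted by $q^2$. In the demixed phase it also includes the freely wandering pattern.

Two more averages enter. With $\overline{u^2}=\langle\|u\|^2\rangle/V$,

$$
\begin{aligned}
Z&=\gamma[u,(\Lambda-q_1^2)u]+\epsilon^{-1}\langle\|u\nabla u\|^2\rangle\ \ge0,\\
\Theta&=c_+^2\big\{\tau(\alpha+\beta+\overline{u^2})+\gamma\tau_2\big\}+2\delta c_+\beta\tau .
\end{aligned}\tag{5}
$$

Throughout, $(\alpha,\delta)$ ranges over a compact set $\mathcal P$. The letter $C$ denotes constants that depend on $\mathcal P,d,K,\beta,\gamma,\kappa$, but not on $\epsilon$ or $L$. We show below that $|\Theta|\le CV$.

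**Theorem 1.** *For all parameters, $\sigma\equiv c_+\mathcal S/(2\delta)-\beta\tau$ obeys*

$$
\sigma^2\le\chi_B\,(\Delta\,\sigma+\Theta),\tag{6}
$$

*and $\mathcal S$ satisfies the identity*

$$
\mathcal S=\Delta\,\chi+\frac{c_+^2+\beta^2}{\beta}\,(\lambda_H\chi_A+Z)-\frac{2\delta c_+\tau}{\beta}.\tag{7}
$$

*If $\Delta>0$, then*

$$
\mathcal S-\Delta\,\chi\le\frac{2\delta\beta\tau}{c_+}+\Big(1+\frac{\beta^2}{c_+^2}\Big)\frac{\max(\Theta,0)}{\Delta}.\tag{8}
$$

In particular, if $\delta>\delta_c$ on $\mathcal P$, then throughout the mixed phase and on the oscillatory line,

$$
\big|\,\mathcal S-(\delta^2-\delta_c^2)\,\chi\,\big|\le CV .\tag{9}
$$

This is the law $\mathcal S\sim q^{-2}|\mathrm{Im}\lambda_\pm|^2\chi$ of Ref. [4], with $\lambda_\pm$ the critical eigenvalues and the weight $q^2$ absorbed into $\chi$. The remainder is now bounded uniformly in the noise, the volume and the distance to threshold.

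Just inside the dynamical phase, Eq. (7) adds only an error $C|\lambda_H|\chi$. The proportionality therefore persists through the transition. For comparison, the bound of Ref. [14] reads $\mathcal S\le\delta^2\chi$ here. Equation (8) lowers the coefficient to its optimal value $\delta^2-\delta_c^2$.

Inequality (6) covers both signs of $\Delta$. Its proof does not use the form of $F$. It holds for any smooth free energy whose steady state has finite moments, with $\Theta=c_+^2\langle\mathrm{Tr}\Lambda F''\rangle+\beta\tau(2c_+^2+c_+c_-)$.

We next show that Eq. (6) is sharp in a finite box. We write $x\lesssim y$ if $x/y$ is bounded by a constant that may now depend on $L$, but still not on $\epsilon$ or on the point of $\mathcal P$. We write $x\asymp y$ if also $y\lesssim x$. Let $\Sigma(\chi)$ be the positive root of $\Sigma^2=\chi(\Delta\Sigma+1)$, so that

$$
\Sigma\asymp\Delta\chi+\sqrt\chi\quad(\Delta\ge0),\qquad
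\Sigma\asymp\big(|\Delta|+\chi^{-1/2}\big)^{-1}\quad(\Delta\le0).\tag{10}
$$

**Theorem 2.** *Let $\mathcal P$ lie on the static side, and set $A=|a|+\epsilon^{1/3}$. Suppose that $\mathcal P\subset\{a\ge0\}$, or that $\mathcal P$ does not contain the corner. Then*

$$
1+\mathcal S\ \asymp\ \Sigma(\chi)\ \asymp\ \frac1{\lambda+\sqrt{\epsilon/A}} .\tag{11}
$$

*Both upper bounds on $1+\mathcal S$ hold for every $\mathcal P$ on the static side.*

Taking $\epsilon\to0$ at fixed $\lambda>0$ gives the $1/\lambda$ divergence of Ref. [4]. Equation (11) shows that this growth stops at $\lambda\asymp\sqrt{\epsilon/A}$. On the boundary itself, as $\epsilon\to0$:

| Transition | $\mathcal S$ | $\chi$ | Relation |
|---|---|---|---|
| Oscillatory instability | $\epsilon^{-1/2}$ | $\epsilon^{-1/2}$ | $\mathcal S/\chi\to\Delta$ |
| CEP | $\epsilon^{-1/2}$ | $\epsilon^{-1}$ | $\mathcal S\asymp\chi^{1/2}$ |
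| Corner | $\epsilon^{-1/3}$ | $\epsilon^{-2/3}$ | $\mathcal S\asymp\chi^{1/2}$ |

The first row extends the exponent of Ref. [9] to the field model and proves it. The second holds for every demixed pattern, including degenerate or competing ones. There $\chi$ is dominated by the pattern, so this row does not contradict Ref. [4]. At the corner there is no pattern, and the last row shows that proportionality of $\mathcal S$ and $\chi$ fails at this transition.

Theorem 1 also controls large systems.

**Corollary.** *Uniformly in $L$ and $\epsilon$,*

$$
\frac{\mathcal S}{V}\le\frac{C}{\lambda_E+\sqrt\epsilon}\qquad\text{if }\delta\le\delta_c,\tag{12}
$$

*and, if $\delta>\delta_c$ and $\lambda_H\ge0$ on $\mathcal P$,*

$$
\frac{\mathcal S}{V}\le C\min\Big\{\frac1{\lambda_H},\ \epsilon^{-1/3}+\frac{\epsilon^{-1/2}}{L}\Big\}.\tag{13}
$$

The $\epsilon^{-1/2}$ peak on the oscillatory line is therefore a finite-size effect. It does not survive in the entropy production density when $L\to\infty$ is taken first.

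*Physical interpretation.—* The chemical potential $w$ is the velocity of the field $v$. By Eq. (3) and stationarity, $\mathcal S$ measures its excess variance, which plays the role of a kinetic energy. Let the subscript 1 denote projection onto the shell $|\boldsymbol q|=q_1$. The deterministic part of Eq. (1) gives

$$
\dot v_1=-q_1^2w_1,\qquad
\dot w_1=-q_1^2\big\{\lambda_Hw_1-\beta a\,v_1+\tfrac{c_+}{3}(u^3)_1\big\}.\tag{14}
$$

This is an oscillator with damping $\propto\lambda_H$ and stiffness $\propto a$. The exponents can be read off heuristically by balancing its nonlinear friction against the injected power $\epsilon$.

On the oscillatory line, amplitude $r$ means kinetic energy $\sim r^2$ and dissipation $\sim r^4$. Hence $\mathcal S\sim\chi\sim\epsilon^{-1/2}$. At the corner the stiffness vanishes and the frequency is itself $\sim r$. The kinetic energy is then $\sim r^4$ and the dissipation $\sim r^6$, so $r\sim\epsilon^{1/6}$. Large fluctuations circulate slowly, and irreversibility lags behind the susceptibility.

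At the CEP the relevant variable is the momentum associated with translations of the pattern. It is the exact counterpart of the propulsion velocity of the active interfaces in Ref. [4]. Its linear friction is proportional to $\lambda_E$ for every pattern, while the noise acting on it does not vanish.

*Conclusions.—* In the nonreciprocal Cahn-Hilliard model, entropy production and susceptibility obey a quadratic relation at finite noise. The linear law and the $1/\lambda$ divergence of Ref. [4] are two of its limits. A square-root law is a third, and it brings the exponent $1/3$ at the corner.

The results have limits. The proofs use the linearity of the second field, so they do not cover the whole model class of Ref. [4]. Theorem 2 determines exponents, not amplitudes. When the corner is approached from inside the demixed phase, only the upper bounds are shown to be uniform. We do not claim that Eqs. (12) and (13) are optimal as $L\to\infty$.

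---

### Appendix A: Proof of Theorem 1 and the Corollary

Let $\mathcal L$ be the generator of Eq. (1), and abbreviate $c=c_+$.

*Steady state.* For $\Psi=c(u,\Lambda^{-1}u)+c_-(v,\Lambda^{-1}v)$, the couplings cancel:

$$
\mathcal L\Psi=-2c\,(u,F')-2c_-\beta\|v\|^2+4\delta\epsilon n .
$$

The quartic term makes $\Psi$ and its powers Lyapunov functions. Since the noise is nondegenerate, there is a unique steady state, and all its moments are finite [20]. Thus $\langle\mathcal Lg\rangle=0$ for every smooth $g$ whose derivatives grow polynomially. Taking $g=\Psi$ gives

$$
\Big\langle\alpha\|u\|^2+\gamma\|\nabla u\|^2+\tfrac13\textstyle\int u^4\Big\rangle\le2\delta\epsilon n/c .
$$

Jensen's inequality then yields

$$
\overline{u^2}\le C,\qquad\epsilon\chi_A\le CV,\qquad|\Theta|\le CV.\tag{A1}
$$

*Sum rules.* Taking $g=\|u\|^2$, $\|v\|^2$, $(u,v)$ and $F$ gives

$$
[u,m]=[v,w]=\tau,\qquad[u,w]=-[v,m]\equiv j,\qquad[F',m]=\theta,\tag{A2}
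$$

where $\theta=\langle\mathrm{Tr}\Lambda F''\rangle=\tau(\alpha+\overline{u^2})+\gamma\tau_2$. Inserting the definitions of $m$ and $w$,

$$
[m,m]=\theta+c_-j,\qquad[w,w]=\beta\tau+cj,\qquad[m,w]=c\tau-\beta j .\tag{A3}
$$

Hence $\mathcal S=2\delta j$, as in Ref. [6], and $\sigma=cj-\beta\tau\ge-\beta\tau$.

*The quadratic inequality.* The drift of $w$ is $-\Lambda h$, with $h=cm+\beta w$. Using Eqs. (A2), (A3) and $cc_--\beta^2=\Delta$,

$$
[h,v]=-\sigma,\qquad
[h,h]=c^2\theta+\Delta\,cj+2\beta c^2\tau+\beta^3\tau=\Delta\sigma+\Theta .\tag{A4}
$$

The Cauchy-Schwarz inequality $[h,v]^2\le[v,v][h,h]$ is Eq. (6).

*The identity.* From $[v,w]=\tau$ we have $c[u,v]=\tau-\beta\chi_B$. Together with $j=\beta[u,v]+c\chi_A$, this gives

$$
\sigma=c^2\chi_A-\beta^2\chi_B .\tag{A5}
$$

Integration by parts gives $[u,F']=(\lambda_H-\beta)\chi_A+Z$. Substitute this into $[u,m]=\tau$ and eliminate $[u,v]$ with either of the two relations above. The results are

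$$
\sigma-\Delta\chi_B=\frac c\beta\big\{c(\lambda_H\chi_A+Z)-2\delta\tau\big\},\qquad
a\chi_A+Z=\tau+\frac{c_-j}{\beta}.\tag{A6}
$$

Equation (A5) and $2\delta c-\Delta=c^2+\beta^2$ imply

$$
c^2(\mathcal S-\Delta\chi)=(c^2+\beta^2)(\sigma-\Delta\chi_B)+2\delta c\beta\tau .\tag{A7}
$$

Inserting the first relation of (A6) proves Eq. (7).

Now let $\Delta>0$. If $\sigma>\Delta\chi_B$, then Eq. (6) gives $\sigma-\Delta\chi_B\le\Theta\chi_B/\sigma\le\Theta/\Delta$. In all cases, therefore, $\sigma-\Delta\chi_B\le\max(\Theta,0)/\Delta$, and Eq. (A7) proves Eq. (8). ∎

*The Corollary.* By (A1) and (A5), $\chi\le C(V+\chi_A)\le CV/\epsilon$. For $\Delta\le0$ and $\sigma>0$, Eq. (6) gives $|\Delta|\sigma\le\Theta$ and $\sigma^2\le\Theta\chi$. This proves Eq. (12).

Under the hypotheses of Eq. (13), Eqs. (7) and (8) give $\lambda_H\chi_A+Z\le CV$ and $\mathcal S\le C(V+\chi_A)$. The bound $C/\lambda_H$ follows.

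For the other bound, set $G=\epsilon\chi_A/V$. The estimate $Z\le CV$ gives

$$
\langle\|u\nabla u\|^2\rangle\le C\epsilon V,\qquad\langle\|\Lambda u\|^2\rangle\le C\epsilon V+q_1^2GV .
$$

Integration by parts gives $\int|\nabla u|^3\le2\|u\nabla u\|\,\|\Lambda u\|$. Averaging and using Jensen's inequality, $G^{3/2}\le C\sqrt{\epsilon(\epsilon+q_1^2G)}$. Hence $G\le C(\epsilon^{2/3}+q_1\sqrt\epsilon)$, which completes Eq. (13). ∎

### Appendix B: Proof of Theorem 2 in the mixed phase

The box is now fixed, so all norms are equivalent. Set $W=[w,w]=\sigma+2\beta\tau\asymp1+\mathcal S$ and $u_\perp=u-u_1$.

*Estimates valid in both phases.* Since $w$ is linear in $\phi$, we have $W\lesssim\chi$, and (A5) gives $\chi\lesssim1+\chi_A$. Also $\tau^2\le\chi_A[m,m]\lesssim\chi_A(1+\chi_A)$, so $\chi_A\gtrsim1$. The quartic form $\|u\nabla u\|^2$ is strictly positive on nonzero fields of zero mean. With (A1) and (A6), we obtain

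$$
\begin{gathered}
1\lesssim W\lesssim\chi\asymp\chi_A\lesssim1/\epsilon,\qquad a\chi_A+Z\asymp W,\\
\epsilon Z\gtrsim\langle\|u_\perp\|^2+\|u\|^4\rangle\gtrsim\epsilon^2\chi^2 .
\end{gathered}\tag{B1}
$$

Equations (6) and (10), together with $\Sigma\gtrsim1$, give $W\lesssim\Sigma(\chi)$.

*Upper bound.* Let $a\ge0$ and $\lambda=\lambda_H\ge0$. Then (B1) gives $Z\lesssim W$ and $a\chi\lesssim W$. We claim that

$$
W(\lambda_H\chi+Z)\lesssim\chi .\tag{B2}
$$

If $\sigma<\beta\tau$, then $W\asymp1$ and the claim follows from $Z\lesssim W\lesssim\chi$. Otherwise $W\asymp\sigma$, and it follows by inserting (A6) into $\sigma(\sigma-\Delta\chi_B)\le\Theta\chi_B$.

Equations (B1) and (B2) imply

$$
\lambda_HW\lesssim1,\qquad\epsilon W\chi\lesssim1,\qquad W\lesssim\chi(a+1/W).
$$

The last two give $\epsilon W^2\lesssim a+1/W$, so $W\lesssim\sqrt{A/\epsilon}$. This proves the upper bound in Eq. (11).

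*A fourth moment.* If $a\ge\epsilon^{1/3}$, then $Z\lesssim\chi/W\lesssim1/a$. Otherwise $Z\lesssim W\lesssim\epsilon^{-1/3}$. In both cases $Z\lesssim1/A$.

In the steady state, $v(t)$ equals $-c\int_0^\infty\Lambda e^{-\beta\Lambda s}u(t-s)\,ds$ plus a Gaussian field of variance $O(\epsilon)$. Minkowski's inequality therefore gives

$$
\langle\|\phi\|^4\rangle\lesssim\epsilon Z+\epsilon^2\lesssim\epsilon\min(W,1/A).\tag{B3}
$$

*Lower bound.* We use the square root of the energy of the oscillator (14):

$$
f=(I+\epsilon W)^{1/2},\qquad I=\|w_1\|^2+\beta a\|v_1\|^2+\frac{\beta^3}{6c^2}\int v_1^4 .
$$

By (B1) and (B3), $\langle f^2\rangle\lesssim\epsilon W$. The deterministic drift of $I$ is

$$
-2q_1^2\Big\{\lambda_H\|w_1\|^2+\tfrac c3\big(w_1,\;u^3+(\beta v_1/c)^3\big)\Big\}.
$$

We have $u+\beta v_1/c=u_\perp+w_1/c$ and $\|w_1\|\le f$. The modulus of the deterministic drift of $f$ is thus at most a constant times

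$$
\lambda_H\|w\|+\|\phi\|^2(\|w\|+\|u_\perp\|).
$$

By Cauchy-Schwarz, (B1) and (B3), its mean is $\lesssim\sqrt{\epsilon W}\,(\lambda_H+\sqrt{\epsilon/A})$.

There are two Itô terms. The function $f$ is the Euclidean norm of a vector of nonnegative convex functions of $(v_1,w_1)$. It is therefore convex, and the term from $\xi_B$ is nonnegative. The noise $\xi_A$ shifts $w_1$ at fixed $v_1$ and contributes $\epsilon c^2q_1^2$ times the Laplacian of $f$ in $w_1$. The shell has dimension $2d\ge2$, so this Laplacian is at least $1/f$.

Now $\langle\mathcal Lf\rangle=0$ and $\langle1/f\rangle\ge\langle f^2\rangle^{-1/2}$ give

$$
\frac{\epsilon}{\sqrt{\epsilon W}}\lesssim\sqrt{\epsilon W}\,\big(\lambda_H+\sqrt{\epsilon/A}\big),\tag{B4}
$$

which is the required lower bound on $W$.

*Comparison with $\Sigma$.* It remains to show $\Sigma\lesssim W$. Since $\sqrt{\epsilon/A}\le A$ and $\lambda_H=a+\lambda_E$, Eq. (B4) gives $1/W\lesssim\max(\lambda_E,0)+A$.

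If $\lambda_E\ge A$, then $W\gtrsim1/\lambda_E\gtrsim\Sigma$ by Eq. (10).

If $\lambda_E<A$, then $W\gtrsim1/A$, and we claim $\chi\lesssim W/A$. For $a\ge\epsilon^{1/3}$ this follows from $a\chi\lesssim W$. For $a<\epsilon^{1/3}$ it follows from $\epsilon\chi^2\lesssim W$ and $W\gtrsim\epsilon^{-1/3}$. Hence $\sqrt\chi\lesssim W$. Also $\Delta\chi\le\beta a\chi\lesssim W$, so Eq. (10) gives $\Sigma\lesssim W$. ∎

### Appendix C: Proof of Theorem 2 in the demixed phase

Here $a<0$ and $\lambda=\lambda_E\ge0$.

*Upper bound.* From $W\lesssim\Sigma$ we have $\lambda_EW\lesssim1$ and $W^2\lesssim\chi$. Equation (B1) gives $\epsilon\chi^2\lesssim W+|a|\chi$. Thus $\epsilon W^2\lesssim\epsilon\chi\lesssim|a|+\sqrt{\epsilon W}$, and $W\lesssim\sqrt{A/\epsilon}$.

*Reduction of the lower bound.* If $\mathcal P$ omits the corner, then $|a|+\lambda_E$ is bounded below on its demixed part. Where $\lambda_E$ is bounded below, all three terms in Eq. (11) are $\asymp1$. The same is true where $\epsilon$ is bounded below. We may therefore assume $a\le-a_0<0$ and $\epsilon$ small. Since $\chi\lesssim1/\epsilon$, we have $\Sigma\lesssim1/(\lambda_E+\sqrt\epsilon)$. It suffices to prove

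$$
W(\lambda_E+\sqrt\epsilon)\gtrsim1 .\tag{C1}
$$

Define $U=F+cc_-\|u\|^2/(2\beta)$. Its critical points are the static patterns, a manifestation of the spurious gradient structure of Ref. [21]. In terms of $U$,

$$
m=U'-c_-w/\beta,\qquad h=cU'+\lambda_Ew .\tag{C2}
$$

**Lemma.** *There is a $\rho>0$ such that $\mathbb P(\|\phi\|\ge\rho)\ge1/2$ for all sufficiently small $\epsilon$, uniformly on compact parameter sets with $a<0$ and $\lambda_E\ge0$.*

*Proof.* The argument is of Freidlin-Wentzell type [22]. Fix a reference parameter value and set $E=U+c_-\|w\|^2/(2\beta c)$. This function has compact sublevel sets. Without noise, Eq. (C2) gives

$$
\dot E=-\|\nabla U'\|^2-\frac{c_-\lambda_E}{\beta c}\|\nabla w\|^2\le0 .
$$

On an orbit with constant $E$, we have $U'=0$ and $\lambda_Ew=0$. Then $w$ and $\dot u=c_-\Lambda w/\beta$ are constant, and boundedness forces $w=0$. By LaSalle's principle, $E$ decreases along every orbit to a critical value of $U$.

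Since $a<0$, the function $E$ takes negative values arbitrarily close to the origin. The polynomial $U$ has finitely many critical values. Choose $e>0$ so that all negative ones lie below $-e$, and let $\mathcal T=\{E\le-e\}$. Every orbit with $E<0$ eventually enters $\{E<-e\}$ and stays there.

By compactness, the flow maps $\mathcal T$ into its interior after some time $t_0$. The noise is additive, so solutions depend continuously on the initial point, the parameters and the Brownian path. Gaussian tail bounds then give a $k>0$ such that

$$
\mathbb P_x\big(\phi(t_0)\notin\mathcal T\big)\le e^{-k/\epsilon}\qquad(x\in\mathcal T),
$$

for small $\epsilon$ and parameters near the reference value.

Now start anywhere in the ball $B_\rho=\{\|\phi\|<\rho\}$. A force of size $O(\rho)$, acting for unit time, steers the system along a straight line to one fixed point of $B_\rho$ with $E<0$. The free flow then carries it into the interior of $\mathcal T$ by some time $t=Nt_0$. The Cameron-Martin formula gives

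$$
\mathbb P_x\big(\phi(t)\in\mathcal T\big)\ge\tfrac12e^{-k'\rho^2/\epsilon}\qquad(x\in B_\rho),
$$

again for small $\epsilon$ and nearby parameters, with $k'$ independent of $\rho$.

Choose $\rho$ so that $k'\rho^2<k$ and $B_\rho\cap\mathcal T=\emptyset$. In the steady state,

$$
\mathbb P\big(\phi(0)\notin\mathcal T,\ \phi(t)\in\mathcal T\big)=\mathbb P\big(\phi(0)\in\mathcal T,\ \phi(t)\notin\mathcal T\big).
$$

Therefore $\tfrac12\mathbb P(B_\rho)\,e^{-k'\rho^2/\epsilon}\le Ne^{-k/\epsilon}$, and $\mathbb P(B_\rho)\to0$. A finite cover of the parameter set gives uniformity. ∎

*The momentum.* For $i=1,\dots,d$, let

$$
\Pi_i=(\Lambda^{-1}\partial_iw,u)=\beta(\Lambda^{-1}\partial_iv,u).
$$

Translation invariance gives $(U',\partial_iu)=0$. There is no Itô correction, because the two noises are independent. By Eq. (C2), the drift $b_i$ and variance rate $s_i^2$ of $\Pi_i$ satisfy

$$
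b_i=-\lambda_E(\partial_iw,u)-\frac1c(\partial_iw,h),\qquad\sum_is_i^2=2\epsilon\beta^2\|\phi\|^2 .\tag{C3}
$$

Since $\Delta\le0$ and $\sigma\ge-\beta\tau$, Eq. (A4) gives $[h,h]\lesssim1$. Using also $\langle\|u\|^2\rangle\lesssim1$,

$$
\langle|\Pi|\rangle\lesssim\sqrt{\epsilon W},\qquad\langle|b|\rangle\lesssim\sqrt{\epsilon W}\,(\lambda_E+\sqrt\epsilon).\tag{C4}
$$

A weakly damped, noisy quantity cannot stay concentrated near zero. We use a smooth version of the local-time argument developed for inviscid limits by Kuksin and Shirikyan [23,24].

Take $R=4\langle|\Pi|\rangle$ and $g=\sum_i(\Pi_i^2+R^2)^{1/2}$. Each summand is convex and has slope at most 1 in modulus. Its second derivative is at least $1/(3R)$ when $|\Pi|\le R$. So $\langle\mathcal Lg\rangle=0$ implies

$$
\epsilon\,\big\langle\|\phi\|^2\,\mathbf 1_{|\Pi|\le R}\big\rangle\lesssim R\,\langle|b|\rangle .
$$

By Markov's inequality and the Lemma, the event $\{|\Pi|\le R,\ \|\phi\|\ge\rho\}$ has probability at least $1/4$. With Eq. (C4), this gives $\epsilon\rho^2\lesssim\epsilon W(\lambda_E+\sqrt\epsilon)$, which is Eq. (C1). ∎
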